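\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BN}{\mathbb N}
\newcommand{\BX}{\mathbb X}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CE}{\mathcal E}
\newcommand{\CO}{\mathcal O}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Dmod}{\on{D-mod}}
\newcommand{\Maps}{\on{Maps}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\RHom}{\on{RHom}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\Sp}{\on{Sp}}
\newcommand{\gr}{\on{gr}}
\newcommand{\ev}{\on{ev}}
\newcommand{\wt}{\widetilde}
\newcommand{\sotimes}{\overset{!}\otimes}

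\begin{document}

\title{Braden's theorem without monodromicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braden's theorem identifies the two hyperbolic restrictions of a $\Gm$-monodromic D-module. We extend it to \emph{asymptotically monodromic} D-modules and prove a converse: these are exactly the D-modules for which the theorem holds in families on the universal hyperbola. For an arbitrary holonomic D-module, we describe the failure of the theorem by finitely many weighted specializations.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\subsection{The setting}

\subsubsection{}
Let $Z$ be an algebraic space of finite type over a field $k$ of characteristic $0$, acted on by $\Gm$. Write $Z^0$, $Z^+$, $Z^-$ for its fixed locus, attractor and repeller, and
$$p^\pm:Z^\pm\to Z,\qquad i^\pm:Z^0\to Z^\pm,\qquad q^\pm:Z^\pm\to Z^0$$
for the usual maps. For every $F\in\Dmod(Z)$, the constructions of \cite[Sects.~3.1--3.2]{DG} give morphisms
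\begin{equation}\label{e:four}
q^+_\bullet\,p^{+!}F\longrightarrow i^{+\bullet}p^{+!}F\overset{\beta_F}\longrightarrow i^{-!}p^{-\bullet}F\longrightarrow q^-_!\,p^{-\bullet}F
\end{equation}
in $\on{Pro}(\Dmod(Z^0))$. The two middle terms are the \emph{hyperbolic restrictions} of $F$. We call the fiber $\fd(F)$ of $\beta_F$ the \emph{defect} of $F$.

Braden's theorem \cite{Br}, in the form proved by Drinfeld and Gaitsgory \cite[Thms.~3.1.6 and 3.3.4]{DG}, states that for \emph{monodromic} $F$ all the terms of \eqref{e:four} lie in $\Dmod(Z^0)$ and all the arrows are isomorphisms. This paper is about what happens for other $F$.

\subsubsection{Charts}
By a \emph{chart} we mean a pair of equivariant maps $Z\overset{f}\leftarrow U\overset{e}\to A$, where $U$ is affine, $f$ is \'etale, and $e$ is a closed embedding into a linear representation. The chart is \emph{covering} if $U^0\to Z^0$ is surjective. Covering charts exist (see Sect.~\ref{sss:AHR}). Put $F_A:=e_\bullet f^!F$.

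Choose coordinates on $A$: $x_1,\dots,x_{d^+}$ of weights $w_i>0$, $y_1,\dots,y_{d^-}$ of weights $-w'_j<0$, and coordinates $z$ of weight $0$. Thus $A^+=\{y=0\}$ and $A^-=\{x=0\}$. The torus $T=\Gm^2$ acts by $\tau\cdot(x,y,z)=(\tau_1^wx,\tau_2^{w'}y,z)$. Set
$$\theta_1=\sum w_ix_i\partial_{x_i},\qquad \theta_2=\sum w'_jy_j\partial_{y_j},\qquad \theta=\theta_1-\theta_2 .$$
Then $\theta$ generates the original action. The Weyl algebra $D$ of $A$ decomposes as $\bigoplus_{n\in\BZ^2}D_n$, where $[\theta_i,P]=n_iP$ for $P\in D_n$.

\begin{defn}
We say that $F$ is \emph{asymptotically monodromic} in the chart if for every element $m$ of a cohomology module of $F_A$ there is a nonzero polynomial $b$ with
\begin{equation}\label{e:am}
b(\theta)\,m\in\sum_{n\in\BN^2-\{0\}}D_n\,m .
\end{equation}
\end{defn}

It is enough to check this on generators (Proposition~\ref{p:glue}). For monodromic $F$ one has the stronger relation $b(\theta)m=0$, since $\theta$ is locally finite on equivariant modules and this property survives cones and colimits.

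\subsubsection{The universal hyperbola}\label{sss:W}
Let $\Gm$ act on $\BX=\on{Spec}k[\tau_1,\tau_2]$ with weights $(1,-1)$, and map $\BX$ to $\BA^1$ by $t=\tau_1\tau_2$. Let $\wt Z\to\BA^1$ be the space of equivariant maps from the fibers of $t$ to $Z$. By \cite[Sect.~2]{DG} and \cite{Dr}, it is an algebraic space of finite type, and $\wt Z_0=Z^+\times_{Z^0}Z^-$. We call
$$W_Z:=\BX\times_{\BA^1}\wt Z$$
the \emph{universal hyperbola}, and let $\Gm$ act on it through the factor $\BX$. It carries an invariant function $t$ and an equivariant evaluation map $\ev:W_Z\to Z$. Its fixed locus is $\wt Z_0$.

\subsection{The results}

The first two theorems need no coherence or boundedness assumption on $F$.

\begin{thm}\label{t:main}
Let $F$ be asymptotically monodromic in some covering chart. Then both hyperbolic restrictions of $F$ lie in $\Dmod(Z^0)$, and $\beta_F$ is an isomorphism.

Suppose in addition that the cohomology modules of $F_A$ are generated by elements that satisfy \eqref{e:am} with the sum restricted to $n_1,n_2>0$. Then all the arrows in \eqref{e:four} are isomorphisms. In particular,
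$$\Maps(q^+_\bullet p^{+!}F,N)\simeq\Maps(F,p^-_\bullet q^{-!}N),\qquad N\in\Dmod(Z^0).$$
\end{thm}

This contains the theorem of \cite{DG}. Its hypothesis is also necessary, provided that we ask for the conclusion in families.

\begin{thm}\label{t:converse}
For $F\in\Dmod(Z)$ the following conditions are equivalent:

\smallskip
\noindent{\em(i)} $F$ is asymptotically monodromic in some covering chart;

\noindent{\em(ii)} $F$ is asymptotically monodromic in every chart;

\noindent{\em(iii)} for every $G\in\Dmod(\BA^1)$, the map $\beta$ is an isomorphism for the object $\ev^!F\sotimes t^!G$ on $W_Z$;

\noindent{\em(iv)} the same holds for the single object $G=D_{\BA^1}$.
\end{thm}

\subsubsection{}
For holonomic modules we describe the defect with no further hypothesis. The defect is compatible with passing to a chart (Lemma~\ref{l:chart}), so we work on $A$.

Let $r=a_2/a_1$ be a positive rational number in lowest terms. For a holonomic module $M$, let $\Sp_rM$ be the nearby cycles at $s=0$ of the pullback of $M$ under
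\begin{equation}\label{e:act}
\Gm\times A\to A,\qquad (s,v)\mapsto(s^{a_1},s^{a_2})\cdot v .
\end{equation}
This is a weighted Verdier specialization. We call $r$ a \emph{slope} of $M$ if $\theta$ is not locally finite on $\Sp_rM$.

\begin{thm}\label{t:slopes}
Let $k$ be algebraically closed, and let $M$ be a holonomic module on $A$.

\smallskip
\noindent{\em(a)} $M$ has finitely many slopes. It has none if and only if it is asymptotically monodromic.

\noindent{\em(b)} $\fd(M)$ has a finite filtration whose graded pieces are the objects $\fd(\Sp_rM)$, where $r$ runs through the slopes of $M$.

\noindent{\em(c)} If $d^+=d^-=1$, then $\beta_M$ is an isomorphism if and only if $\beta_{\Sp_rM}$ is one for every $r$. The ``only if'' part fails for $(d^+,d^-)=(1,2)$.

\noindent{\em(d)} Let $k=\BC$, let $M$ be regular, and let $\mu:T^*A\to\BC$ be the symbol of $\theta$. Then $M$ is asymptotically monodromic if and only if $\mu(\lambda_j)\to0$ whenever $\lambda_j\in\on{SS}(M)$, $\tau^{(j)}\in T$, $\tau^{(j)}\to(0,0)$, and the sequence $(\tau^{(j)})^{-1}\lambda_j$ converges in $T^*A$.
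\end{thm}

\subsection{What is gained, and what is not}

\subsubsection{}
Take $A=\BA^3$ with weights $(1,-1,0)$, and a polynomial $g(x,y)$ with $g(0,0)=0$. The generator $m$ of the $\delta$-module of the surface $z=g(x,y)$ satisfies $\theta m=-\theta(g)\partial_zm$. So Theorem~\ref{t:main} applies, although the surface is usually not $\Gm$-stable. The second part of the theorem applies if $xy$ divides $g$.

The condition in Theorem~\ref{t:slopes}(d) is checked on each component of the singular support separately. Hence Braden's theorem holds for every regular holonomic complex whose singular support consists of the zero section and conormal bundles of several such surfaces. One may also allow arbitrary components over $A^+\cup A^-$, because a holonomic module supported on $A^+$ or $A^-$ has no slopes.

\subsubsection{}
One would like a criterion for the single map $\beta_F$, with no families. For holonomic modules with $d^+=d^-=1$, Theorem~\ref{t:slopes}(c) reduces this question to the modules $\Sp_rM$. In general there are two obstructions. The contributions of different slopes can cancel (Sect.~\ref{ss:cancel}). And for coherent modules no algorithm decides whether $\beta_M$ is an isomorphism (Sect.~\ref{ss:H10}).

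We construct the filtration of Theorem~\ref{t:slopes}(b) only in a chart, and we do not treat $\ell$-adic sheaves.

\subsection{The idea of the proof}

In a chart, the four terms of \eqref{e:four} are computed by the solutions of $F$ in four nested spaces of formal series. These are the two ends of a chain of spaces $E_{<r}\subset E_{\le r}$, $r\in[0,\infty]$, defined by conditions on the support of a series. An operator as in \eqref{e:am} is invertible on the relevant quotient, and this gives Theorem~\ref{t:main}. The full chain gives the filtration by slopes. For the converse we show that, on the universal hyperbola, the quotient behaves like an injective module which detects every failure of \eqref{e:am}.

\subsection{Relation to earlier work}

Braden's theorem was inspired by the work of Goresky and MacPherson \cite{GM} on weakly hyperbolic correspondences. Richarz \cite{Ri} extended it to spaces over a general base, and Descombes \cite{De} to stacks with affine stabilizers. These extensions keep the equivariance or monodromicity hypothesis.

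For two divisors, the closest results concern the commutation of nearby cycles. Maisonobe \cite{Ma1} proved it for modules \emph{sans pente}; see also Kochersperger \cite{Ko} and Nadler's microlocal criterion \cite{Na}. Maisonobe's condition asks for a $b$-function in each of $\theta_1$, $\theta_2$. It implies \eqref{e:am}, but it fails for the monodromic module $D/D\theta$. Theorem~\ref{t:slopes}(d) is in the spirit of these papers and of \cite{Ma2}.

Several of our tools are borrowed. The finiteness of slopes goes back to Sabbah \cite{Sa}, and for the Weyl algebra to the Gr\"obner fan \cite{ACG,SST}; Lemma~\ref{l:fan} is a form of it. Filtering a space of series by growth is familiar from the theory of irregularity \cite{LM}. The substitution argument in Proposition~\ref{p:glue} is modeled on that of Bieri and Strebel \cite{BS}.

\subsection{Conventions and organization}

\subsubsection{}
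The conventions on algebraic spaces, D-modules and pro-objects are those of \cite{DG}. A pro-object $h$ is the same as the exact functor $\Maps(h,-)$. If a functor $\Phi$ has a right adjoint $\Phi^R$, then $\Maps(\Phi h,N)=\Maps(h,\Phi^RN)$. On $A$ we use left $D$-modules. The letter $b$ always denotes a \emph{nonzero} polynomial. ``Artin--Rees'' refers to the Artin--Rees lemma for a centrally generated ideal in a Noetherian ring.

\subsubsection{}
Sect.~\ref{s:linear} translates the problem into one about series. Theorems~\ref{t:main} and \ref{t:converse} are proved in Sects.~\ref{s:main} and \ref{s:converse}. Theorem~\ref{t:slopes} is proved in Sect.~\ref{s:hol}, except for part (c), which is left to Sect.~\ref{s:single}.

\section{Hyperbolic restriction in a chart}\label{s:linear}

In this section we reduce the study of \eqref{e:four} to the linear case, and then compute its terms.

\subsection{Passing to a chart}

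\subsubsection{}\label{sss:AHR}
We use two results on \'etale neighborhoods.

First, over an algebraically closed field, $Z$ has an equivariant \'etale cover by an affine scheme \cite[Sect.~4.1]{AHR}. For general $k$ such a cover is defined over a finite extension of $k$, so it is again an \'etale cover of $Z$. Hence covering charts exist.

Second, if $f:U\to Z$ is equivariant and \'etale and $U$ is affine, then $U^0=U\times_ZZ^0$ and $U^\pm=U^0\times_{Z^0}Z^\pm$ \cite[Lemmas 1.10 and 1.11]{Ri}.

We write $f^0$, $e^0$ for the maps of fixed loci.

\begin{lem}\label{l:chart}
{\em(a)} The functor $e^0_\bullet f^{0!}$ takes the sequence \eqref{e:four} for $F$ to the sequence \eqref{e:four} for $F_A$.

\noindent{\em(b)} Suppose that the chart is covering, and let $h\in\on{Pro}(\Dmod(Z^0))$. If $e^0_\bullet f^{0!}h$ is zero (resp., lies in $\Dmod(A^0)$), then $h$ is zero (resp., lies in $\Dmod(Z^0)$).
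\end{lem}

\begin{proof}
(a) We have $f^!=f^\bullet$ and $e_\bullet=e_!$. Moreover, $U^\pm=U^0\times_{Z^0}Z^\pm=U\times_AA^\pm$ and $U^0=U\times_AA^0$. So each functor in \eqref{e:four} commutes with \'etale pullback and with closed direct image, by functoriality, by base change, or by the left adjoint form of base change. The arrows in \eqref{e:four} are built from adjunctions and base change morphisms. They are preserved because base change morphisms are compatible with pasting of squares.

(b) Since $e^{0!}e^0_\bullet=\on{Id}$, we may ignore $e$. Stratify $Z^0$ so that $f^0$ is finite over each stratum $\sigma:S\to Z^0$. Any $N\in\Dmod(Z^0)$ is a finite extension of the objects $\sigma_\bullet\sigma^!N$. By the trace map, each of these is a retract of an object in the image of $f^0_\bullet$. Thus that image generates $\Dmod(Z^0)$ under cones and retracts. As $\Maps(f^{0!}h,-)=\Maps(h,f^0_\bullet-)$, the first claim follows.

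Let $f_j$, $j\ge0$, be the projections from the \v Cech nerve of $f^0$. The map
$$\Maps(h,N)\to\on{Tot}\Maps(f_j^!h,f_j^!N)$$
is an isomorphism for $N$ in the image of $f^0_\bullet$, since the cosimplicial object is then split. Hence it is an isomorphism for all $N$. If $f^{0!}h$ is a genuine object, the $f_j^!h$ form a descent datum, and the descended object corepresents $\Maps(h,-)$.
\end{proof}

\subsection{Spaces of series}

\subsubsection{}
Let $\delta$ be the $\delta$-module in the variables $x$. It has a basis of Laurent monomials in which all exponents are negative. For a D-module $N$ on $A^0$, consider the $D$-module
$$E(N)=N\otimes\delta\otimes k[y]=\bigoplus_nE_n(N),$$
graded by the eigenvalues $n=(n_1,n_2)$ of $(\theta_1,\theta_2)$. Only degrees in the quadrant $n_1\le0\le n_2$ occur, and $\theta$ acts on $E_n(N)$ by $n_1-n_2$. Therefore:
\begin{equation}\label{e:inv}
b(\theta)\text{ is invertible on }E_n(N)\text{ for all but finitely many }n .
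\end{equation}
This is the only place where the hyperbolicity of the action enters.

\subsubsection{}
We count $0$ and $\infty$ as rational. For rational $r=a_2/a_1\in[0,\infty]$, with $a_1,a_2\ge0$ coprime, put $\ell_r(n)=a_1n_1+a_2n_2$. The \emph{support} of a series in $\prod_nE_n(N)$ is the set of degrees of its nonzero terms. Define two $D$-submodules of this product:
\begin{itemize}
\item $E_{\le r}(N)$ consists of the series on whose support $\ell_r$ is bounded below;
\item $E_{<r}(N)$ consists of the series whose support meets each half-plane $\ell_r\le c$ in a finite set.
\end{itemize}
For $r<s$ and any $c,c'$,
\begin{equation}\label{e:finite}
\text{the set }\{n_1\le0\le n_2,\ \ \ell_r(n)\ge c,\ \ \ell_s(n)\le c'\}\text{ is finite.}
\end{equation}
Hence $E_{<r}\subset E_{\le r}\subset E_{<s}$. These functors of $N$ are exact, and we apply them to complexes termwise.

\begin{lem}\label{l:series}
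For $M\in\Dmod(A)$ and $N\in\Dmod(A^0)$, the functor $\Maps(-,N)$ takes \eqref{e:four} to the sequence obtained by applying $\RHom_D(M,-)[d^-]$ to
$$E_{\le\infty}(N)\supset E_{<\infty}(N)\supset E_{\le0}(N)\supset E_{<0}(N).$$
\end{lem}

\begin{proof}
By adjunction, the four terms correspond to maps from $M$ to
$$(p^{+!})^R(q^+_\bullet)^RN,\qquad(p^{+!})^Ri^+_\bullet N,\qquad p^-_\bullet(i^{-!})^RN,\qquad p^-_\bullet q^{-!}N .$$
The functors $p^{+!}$ and $i^{-!}$ are derived reduction modulo $y$, shifted by $[-d^-]$. Their right adjoints are $(-)[[y]]$, shifted by $[d^-]$, with the constant term as counit. The functor $q^+_\bullet$ is derived reduction modulo $\partial_x$. Its right adjoint is the completion of $-\otimes\delta$ in which infinite sums are allowed, with the residue as counit. Finally, $i^+_\bullet$ and $p^-_\bullet$ are $-\otimes\delta$, and $q^{-!}N$ is $N\otimes k[y]$ shifted by $[d^-]$.

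Up to the shift, the four objects are therefore the module of all series, $(N\otimes\delta)[[y]]$, $N[[y]]\otimes\delta$, and $E(N)$. These are the four listed modules. The maps between them are adjoint to the isomorphisms $q^+_\bullet i^+_\bullet=\on{Id}$, $p^{+!}p^-_\bullet=i^+_\bullet i^{-!}$ and $i^{-!}q^{-!}=\on{Id}$. So they are the unique $D$-linear maps compatible with the residue or the constant term, that is, the inclusions.
\end{proof}

\subsubsection{}
From now on an \emph{interval} $I\subset[0,\infty]$ is either a rational point or an open interval with rational endpoints. Set
$$Q_{\{r\}}=E_{\le r}/E_{<r},\qquad Q_{(r,s)}=E_{<s}/E_{\le r},\qquad Q=Q_{(0,\infty)}.$$
The lemma gives
\begin{equation}\label{e:defect}
\Maps(\fd(M),N)\simeq\RHom_D(M,Q(N))[d^-].
\end{equation}

\section{Asymptotically monodromic modules}\label{s:main}

The goal of this section is Theorem~\ref{t:main}. We work with an arbitrary interval, as this will be needed in Sect.~\ref{s:hol}.

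\subsection{Relations attached to an interval}

\subsubsection{}
Let $C_I$ (resp., $C_I^+$) be the set of $n\in\BZ^2$ such that $\ell_\rho(n)\ge0$ (resp., $>0$) for all rational $\rho\in I$. The monoid $C_I$ is finitely generated. For $I=(r,s)$ we have $C_I=\{\ell_r\ge0,\ \ell_s\ge0\}$ and $C_I^+=C_I-\{0\}$.

Let $S_I\subset D$ be the multiplicative set of operators
$$b(\theta)+P',\qquad P'\in\bigoplus_{n\in C^+_I}D_n .$$
A module is \emph{$I$-monodromic} if each of its elements is killed by an element of $S_I$. Thus ``asymptotically monodromic'' means $(0,\infty)$-monodromic.

\subsubsection{}\label{sss:K}
For a $D$-module $M$, put $K(M)=M\otimes k[\tau_1^{\pm1},\tau_2^{\pm1}]$. We let $D$ act on it by
$$P\star(m\tau^l)=(Pm)\tau^{l-n},\qquad P\in D_n .$$
This action commutes with $\tau_1$ and $\tau_2$.

\begin{lem}\label{l:AR}
Fix a rational $\rho\in I$, a vector $n^0\in\BZ^2$, and finitely many elements $m,m_i\in M$. Suppose that for every $c$ there is a $b$ such that $b(\theta)m$ lies in the sum of the spaces $D_nm_i$ with $n\in n^0+C_I$ and $\ell_\rho(n)\ge c$. Then $m$ is killed by an element of $S_I$.
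\end{lem}

\begin{proof}
The ring $R_I=D\otimes k[C_I]$ is Noetherian and acts on $K(M)$. Let $\fm$ be its ideal generated by the $\tau^n$, $n\in C_I^+$. Put
$$L=R_I\star m,\qquad L'=L+\sum_iR_I\star(m_i\tau^{n^0}).$$
By Artin--Rees, $L\cap\fm^jL'\subset\fm L$ for some $j$. For $P\in D_n$ we have $Pm_i=\tau^{n-n^0}P\star(m_i\tau^{n^0})$. This lies in $\fm^jL'$ if $n\in n^0+C_I$ and $\ell_\rho(n)$ is large. Hence $b(\theta)m\in\fm L$ for some $b$. The $\tau^0$-component of $\fm L$ is $\sum_{n\in C_I^+}D_nm$.
\end{proof}

\begin{prop}\label{p:glue}
{\em(a)} A module generated by elements that are killed by elements of $S_I$ is $I$-monodromic.

\noindent{\em(b)} Let $r<r'<s'<s$. A module that is $(r,s')$-monodromic and $(r',s)$-monodromic is $(r,s)$-monodromic.
\end{prop}

\begin{proof}
Suppose that $b(\theta)m\in\sum_{n'\in\Delta}D_{n'}m$ for a finite set $\Delta$. For $P\in D_n$ we get
$$b(\theta-n_1+n_2)\,Pm=P\,b(\theta)m\in\sum_{n'\in\Delta}D_{n+n'}\,m .$$
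Polynomials in $\theta$ preserve each $D_n$. So in any finite sum of terms $Pm$, we may replace each term of degree $n$ by terms with degrees in $n+\Delta$, at the cost of multiplying the sum by a nonzero polynomial in $\theta$. We call this a \emph{substitution}.

(a) Take $\Delta\subset C_I^+$ and $P\in D$. Choose $n^0$ so that all degrees of $P$ lie in $n^0+C_I$. Repeated substitution shows that the pair $Pm$, $m$ satisfies the hypothesis of Lemma~\ref{l:AR}. So $Dm$ is $I$-monodromic. Since $S_I$ is multiplicative, the property passes to extensions, and hence to sums.

(b) Given $m$, we have two relations, with $\Delta\subset C^+_{(r,s')}$ and $\Delta'\subset C^+_{(r',s)}$. Pick a rational $\rho\in(r',s')$, and $c_0\ge0$ with $\ell_r,\ell_s\ge-c_0$ on $\Delta\cup\Delta'$. Both substitutions raise $\ell_\rho$. The first does not lower $\ell_r$, and the second does not lower $\ell_s$.

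Start from $m$ itself, in degree $0$. To a term of degree $n$ apply the first substitution if $\ell_s(n)\ge0$, and the second one otherwise. In the latter case $\ell_r(n)>0$, because $\ell_\rho(n)\ge0$ and $\ell_\rho$ is a positive combination of $\ell_r$ and $\ell_s$. So all degrees stay in the region $\ell_r,\ell_s\ge-c_0$, while $\ell_\rho$ tends to infinity. Now apply Lemma~\ref{l:AR}.
\end{proof}

\subsection{Vanishing}

\begin{lem}\label{l:ore}
Let $M$ be a complex with $I$-monodromic cohomology. Let $Y$ be a complex of $D$-modules on which every element of $S_I$ acts bijectively. Then $\RHom_D(M,Y)=0$.
\end{lem}

\begin{proof}
For $P\in S_I$, the module $D/DP$ is $I$-monodromic by Proposition~\ref{p:glue}(a). This says that $S_I$ is a left Ore set. Localization is exact, so $S_I^{-1}M$ is acyclic. And $Y$ is a complex of $S_I^{-1}D$-modules.
\end{proof}

\begin{prop}\label{p:vanish}
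Every $P\in S_I$ acts bijectively on $Q_I(N)$. Consequently, $\RHom_D(M,Q_I(N))=0$ if $M$ has $I$-monodromic cohomology.
\end{prop}

\begin{proof}
Write $P=b(\theta)+P'$.

Let $I=\{r\}$. The values of $\ell_r$ define a complete and exhaustive filtration of $Q_I(N)$, with
\begin{equation}\label{e:grQ}
\gr^cQ_{\{r\}}(N)=\prod_{\ell_r(n)=c}E_n(N)\Big/\bigoplus_{\ell_r(n)=c}E_n(N).
\end{equation}
The operator $P'$ raises the filtration, and $b(\theta)$ is bijective on \eqref{e:grQ} by \eqref{e:inv}.

Let $I=(r,s)$. Let $Y^c\subset E_{<s}(N)$ consist of the series supported in $\ell_s\ge c$. Every series in $E_{<s}(N)$ is in $Y^c$ up to finitely many terms, so $Q_I(N)=Y^c/(Y^c\cap E_{\le r}(N))$. Take $c$ so large that $b(\theta)$ is invertible in all degrees with $\ell_s\ge c$. On $Y^c$ we can write $P=b(\theta)(1-u)$, where $u$ lowers neither $\ell_r$ nor $\ell_s$, and raises $\ell_r+\ell_s$. By \eqref{e:finite}, $u$ is locally nilpotent on each $Y^c/Y^{c'}$. Hence $\sum u^j$ converges on $Y^c=\varprojlim Y^c/Y^{c'}$. The resulting inverse of $P$ does not lower $\ell_r$, so it preserves $Y^c\cap E_{\le r}(N)$.
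\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

\subsubsection{}
By Lemma~\ref{l:chart} we may replace $F$ by $M=F_A$. By \eqref{e:defect} and Proposition~\ref{p:vanish}, $\beta_M$ is an isomorphism.

Under the additional hypothesis, the cohomology of $M$ is also $\{0\}$-monodromic and $\{\infty\}$-monodromic, by Proposition~\ref{p:glue}(a). Then Lemma~\ref{l:series} and Proposition~\ref{p:vanish} show that the two outer arrows in \eqref{e:four} are isomorphisms.

\subsubsection{}
It remains to show that the functor $N\mapsto\RHom_D(M,E_{<\infty}(N))$ is corepresentable. It is exact and accessible, so by the adjoint functor theorem it suffices to show that it commutes with products. Let $Y$ be the cokernel of the injection
$$E_{<\infty}\Big(\prod N_\alpha\Big)\to\prod E_{<\infty}(N_\alpha).$$
By Lemma~\ref{l:ore}, it is enough to check that each $P=b(\theta)+P'\in S_{(0,\infty)}$ is bijective on $Y$.

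Let $E^c(N)$ be the space of all series supported in $n_1\ge-c$. It is stable under $P$ and commutes with products in $N$. So $Y$ does not change if we replace $E_{<\infty}$ by $E_{<\infty}/E^c$. For large $c$, the operator $b(\theta)$ is invertible on $E_{<\infty}(N)/E^c(N)$. Moreover, $b(\theta)^{-1}P'$ is locally nilpotent there modulo the terms with $n_2\ge j$, for each $j$. Hence $P$ is bijective on $E_{<\infty}(N)/E^c(N)$ for every $N$, and therefore on $Y$. \qed

\section{The converse}\label{s:converse}

In this section we prove Theorem~\ref{t:converse}. The implications (ii)$\Rightarrow$(i) and (iii)$\Rightarrow$(iv) are clear. The main point is (iv)$\Rightarrow$(ii), which rests on Proposition~\ref{p:key}.

\subsection{The universal hyperbola in a chart}

\subsubsection{}
An equivariant map from a fiber of $\BX\to\BA^1$ to $A$ has the form $\tau\mapsto\tau\cdot v$ for a unique $v\in A$, and the same holds in families. Hence
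$$W:=W_A=\BX\times A,\qquad\ev(\tau,v)=\tau\cdot v .$$
This is a linear representation in which $\tau_1$ plays the role of $x$, $\tau_2$ that of $y$, and $A$ is the fixed locus. Its Euler field is $\vartheta=\tau_1\partial_{\tau_1}-\tau_2\partial_{\tau_2}$.

For the rest of this section, $Q(N)$ is formed with respect to $W$, so $N$ is a $D$-module. Put
$$J=N\otimes\tau_1^{-1}k[\tau_1^{-1}],\qquad\CE_c=\tau_2^c\,J[[\tau_2]]\quad(c\ge0).$$
For every $c$, the module $Q(N)$ is the quotient of $\CE_c$ by its $\tau_1$-power torsion. It follows that $t$ acts bijectively on $Q(N)$. By \eqref{e:defect}, \emph{the defect of an object on $W$ depends only on its restriction to $t\ne0$}.

\subsubsection{}
A chart of $Z$ gives a chart $W_Z\leftarrow W_U\to W_A$. Indeed, $\wt U\to\wt A$ is a closed embedding by \cite[Sect.~2.3]{DG}. The map $\wt U\to\wt Z$ is of finite type, and it is formally \'etale because $f$ is (a unique lift is automatically equivariant). If the original chart is covering then so is the new one, since $\wt U_0=U^0\times_{Z^0}\wt Z_0$ by Sect.~\ref{sss:AHR}.

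Over $t\ne0$, the map $(\tau,\ev)$ identifies $W_Z$ with $T\times Z$, and similarly for $U$ and $A$. So there the new chart takes $\ev^!F\sotimes t^!G$ to $\ev^!F_A\sotimes t^!G$. By Lemma~\ref{l:chart}, it suffices to prove the theorem for $Z=A$ with its tautological chart. We write $M$ instead of $F$.

\subsubsection{Proof of {\rm(i)$\Rightarrow$(iii)}}\label{sss:theta}
Over $t\ne0$, the pullback $\ev^*M$ is the module $K(M)$ of Sect.~\ref{sss:K}, with
\begin{equation}\label{e:vartheta}
\vartheta(m\tau^l)=\big((\theta+l_1-l_2)m\big)\tau^l .
\end{equation}
So over $t\ne0$ the cohomology of $\ev^!M\sotimes t^!G$ is spanned by elements $m\tau^l\otimes g$, where $m$ and $g$ are cohomology classes of $M$ and $G$. Note that $\vartheta(t)=0$. If $b(\theta)+\sum P_n$ kills $m$, with $P_n\in D_n$ and $n\in\BN^2-\{0\}$, then
$$b(\vartheta-l_1+l_2)+\sum\tau^nP_n$$
kills $m\tau^l\otimes g$. This operator belongs to the set $S_{(0,\infty)}$ for $W$. Now apply Propositions~\ref{p:glue}(a) and \ref{p:vanish}. \qed

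\subsection{The key proposition}

Put $R=D[\tau_1,\tau_2]$, $\fm=(\tau_1,\tau_2)$ and $B=R[\vartheta]\subset D_W$. The ring $B$ is Noetherian of finite global dimension, $t$ is central in it, and $\vartheta$ commutes with $D$.

\begin{prop}\label{p:key}
Let $N$ be an injective cogenerator of the category of $D$-modules. Let $L$ be a $B$-module that is finitely generated over $R$.

\smallskip
\noindent{\em(a)} $\Ext^j_B(L,Q(N))=0$ for $j>0$.

\noindent{\em(b)} If $t$ is injective on $L$ and $\Hom_B(L,Q(N))=0$, then $b(\vartheta)L\subset\fm L$ for some $b$.
\end{prop}

\begin{proof}
Since $t$ is bijective on $Q(N)$, the $t$-power torsion of $L$ does not contribute to $\Ext^*_B(L,Q(N))$. So we assume throughout that $t$ is injective on $L$.

\medskip\noindent\emph{Step 1. For all large $c$, $\Ext_B^{>0}(L,\CE_c/\CE_{c+1})=0$.}

For a finitely generated $D[\tau_1]$-module $Y$, the coefficient of $\tau_1^{-1}$ identifies $\Hom_{D[\tau_1]}(Y,J)$ with $\varinjlim_i\Hom_D(Y/\tau_1^iY,N)$. This is exact in $Y$ by Artin--Rees, so $J$ is injective over $D[\tau_1]$. Put $\bar L=L/\tau_2L$. As $\tau_2$ is injective on $L$,
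$$\RHom_R(L,\CE_c/\CE_{c+1})=\varinjlim_i\Hom_D(\bar L/\tau_1^i\bar L,N).$$
The complex $\RHom_B$ is the fiber of the commutator with $\vartheta$ on $\RHom_R$. On the right-hand side this commutator is $g\mapsto-g\circ(\vartheta+c+1)$. Since $N$ is injective, it suffices to show that $\vartheta+c+1$ is injective on $Y_i=\tau_1^i\bar L/\tau_1^{i+1}\bar L$ for all $i\ge0$.

Multiplication by $\tau_1$ gives surjections $Y_i\to Y_{i+1}$ that intertwine $\vartheta+1$ with $\vartheta$. The $Y_i$ are Noetherian $D$-modules, so these maps are eventually bijective. An endomorphism of a Noetherian module has finitely many eigenvalues in $k$. Hence there is a finite set $\Sigma\subset k$ such that, for all $i$, the eigenvalues of $\vartheta$ on $Y_i$ lie in $\Sigma+i$. For large $c$ none of them equals $-c-1$.

\medskip\noindent\emph{Step 2. Proof of} (a).

Let $c$ be large. By Step 1, $\Ext_B^{>0}(L,\CE_c/\CE_{c'})=0$ for $c'>c$, and the groups $\Hom_B(L,\CE_c/\CE_{c'})$ form an inverse system with surjective maps. Therefore $\Ext_B^{>0}(L,\CE_c)=0$, and
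\begin{equation}\label{e:lift}
H_c:=\Hom_B(L,\CE_c)\to\Hom_B(L,\CE_c/\CE_{c'})\quad\text{is surjective.}
\end{equation}
Multiplication by $t^i$ is a $B$-linear surjection $\CE_c\to\CE_{c+i}$, whose kernel is the $\tau_1^i$-torsion. So $Q(N)=\varinjlim(\CE_c\overset t\to\CE_{c+1}\overset t\to\cdots)$. The functors $\Ext^j_B(L,-)$ commute with filtered colimits, and (a) follows.

\medskip\noindent\emph{Step 3. Proof of} (b).

Fix a large $c_0$. By assumption, every element of $H_{c_0}$ is killed by a power of $t$. The group $H_{c_0}$ is complete for the filtration by the $H_c$, and the subgroups $\ker t^i$ are closed. By Baire's theorem one of them is open. Thus $t^iH_{c_1}=0$ for some $i$ and $c_1\ge c_0$. Since $\tau_2$ is injective on $\CE_{c_1}$, every element of $H_{c_1}$ vanishes on $\tau_1^iL$.

By Artin--Rees, choose $l\ge1$ with
$$\tau_1^iL\cap(\tau_1^l,\tau_2^l)L\subset\fm\,\tau_1^iL,$$
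and put $X=L/(\tau_1^l,\tau_2^l)L$. Let $c\ge c_1$. Taking the coefficient of $\tau_1^{-1}\tau_2^{c+l-1}$ identifies $R$-linear maps $X\to\CE_c/\CE_{c+l}$ with $D$-linear maps $X\to N$. The $B$-linear ones correspond to the maps that vanish on $(\vartheta+c+l)X$. By \eqref{e:lift}, all of these vanish on $\tau_1^iX$. As $N$ is a cogenerator,
$$\tau_1^iX\subset\bigcap_{c\ge c_1}(\vartheta+c+l)X .$$

The module $X$ is finitely generated over $D\otimes k[\vartheta]$. Generic freeness, applied to the associated graded of a good filtration, shows that $X$ becomes free over a localization of $k[\vartheta]$ at one nonzero polynomial. So the intersection above is $k[\vartheta]$-torsion. Since $\tau_1^iX$ is finitely generated over $D$, it is killed by some $b(\vartheta)$. By the choice of $l$, we get $b(\vartheta)\tau_1^iL\subset\fm\,\tau_1^iL$. Cancelling $\tau_1^i$ gives $b(\vartheta+i)L\subset\fm L$.
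\end{proof}

\subsection{Proof of (iv)$\Rightarrow$(ii)}

\subsubsection{}
Over $t\ne0$, use the coordinates $(\tau_1,t,\ev)$ to identify $W$ with $\Gm\times\Gm\times A$. Then $K(M)=\CO\boxtimes\CO\boxtimes M$, while $\ev^!M\sotimes t^!D_{\BA^1}$ is a shift of $\CO\boxtimes D_{\Gm}\boxtimes M$. The ring $B[t^{-1}]$ consists of the differential operators along the fibers of $t$. So the second object is induced from the first one along $B[t^{-1}]\subset D_W[t^{-1}]$. By \eqref{e:defect}, condition (iv) implies
\begin{equation}\label{e:iv}
\RHom_B(K(M),Q(N))=0 .
\end{equation}

\subsubsection{}
Let $N$ be an injective cogenerator, and let $M'$ be a cohomology module of $M$. By \eqref{e:vartheta}, each submodule $R\star(m\tau^l)\subset K(M')$ is stable under $\vartheta$. So every quotient of $K(M')$ is a transfinite extension of $B$-modules that are finitely generated over $R$. Vanishing of $\Ext^j(-,Q(N))$ passes to transfinite extensions (Auslander's lemma). By Proposition~\ref{p:key}(a), the groups $\Ext_B^{>0}(-,Q(N))$ therefore vanish on all quotients of $K(M')$.

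The module $Q(N)$ has finite injective dimension over $B$. Hence \eqref{e:iv} gives $\Hom_B(K(M'),Q(N))=0$. Let $m\in M'$ and $L=R\star m$. Since $\Ext^1_B(K(M')/L,Q(N))=0$, we also have $\Hom_B(L,Q(N))=0$. By Proposition~\ref{p:key}(b), $b(\vartheta)m\in\fm L$ for some $b$. The $\tau^0$-component of this relation is \eqref{e:am}. \qed

\section{The defect of a holonomic module}\label{s:hol}

In this section $k$ is algebraically closed and $M$ is a holonomic module on $A$. We prove parts (a), (b) and (d) of Theorem~\ref{t:slopes}.

\subsection{Slopes}

\subsubsection{}\label{sss:V}
Fix a set $\Xi\ni0$ of representatives of $k/\BZ$. For a rational $r=a_2/a_1\in(0,\infty)$, put $\theta_r=a_1\theta_1+a_2\theta_2$ and $V^cD=\bigoplus_{\ell_r(n)\ge c}D_n$. (In this section the symbol $\theta_r$ is always used in this sense.) The associated graded ring is $D$ again.

The pullback of $M$ under \eqref{e:act} is $M[s^{\pm1}]$. Here $P\in D_n$ acts by $ms^l\mapsto(Pm)s^{l-\ell_r(n)}$, and $s\partial_s$ acts on $Ms^l$ by $\theta_r+l$. Consider its Kashiwara--Malgrange filtration along $s=0$, with exponents in $\Xi$ \cite{Ka}. By uniqueness it is homogeneous in $s$, so its zeroth step is $\bigoplus_l(V^{-l}M)s^l$ for a good filtration $V^\bullet M$. Thus
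$$\Sp_rM=\gr_VM,$$
and there is one polynomial with roots in $\Xi$ that kills $\theta_r-c$ on $\gr^c_VM$ for all $c$. The module $\Sp_rM$ is holonomic, and it is regular if $M$ is.

\begin{lem}\label{l:point}
The number $r$ is not a slope of $M$ if and only if $M$ is $\{r\}$-monodromic.
\end{lem}

\begin{proof}
If $M$ is $\{r\}$-monodromic and $m\in V^cM$, then $b(\theta)m\in V^{c+1}M$ for some $b$. So $\theta$ is locally finite on $\gr_VM$.

Conversely, let $\theta$ be locally finite on $\gr_VM$, and let $m\in M$. For every $c$ there is a $b$ with $b(\theta)m\in V^cM$. As the filtration is good, $V^cM=\sum_i(V^{c-c_i}D)m_i$ for fixed $m_i$ and $c_i$. Apply Lemma~\ref{l:AR}.
\end{proof}

\begin{lem}\label{l:fan}
There are rational numbers $0=r_0<r_1<\dots<r_\kappa=\infty$ such that $M$ is $(r_{i-1},r_i)$-monodromic for every $i$.
\end{lem}

\begin{proof}
Let $\prec$ be a total order on the group $\BZ^2$, and let $m\in M$. We claim that $b(\theta)m\in\sum_{n\succ0}D_nm$ for some $b$ (cf.\ \cite[Thms.~2.2.1 and 5.1.2]{SST}).

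Let $\mathfrak a$ be the annihilator of $m$, and let $\mathfrak a'$ be the graded left ideal spanned by the $\prec$-lowest components of elements of $\mathfrak a$. Each step of the Bernstein filtration of $D$ is a finite-dimensional graded subspace. Its intersection with $\mathfrak a'$ therefore has dimension at least that of its intersection with $\mathfrak a$. Hence $D/\mathfrak a'$ is holonomic, and its endomorphism algebra is finite-dimensional. Right multiplication by $\theta$ preserves $\mathfrak a'$, so $b(\theta)\in\mathfrak a'$ for some $b$. This proves the claim.

Apply the claim to a finite set of generators of $M$. For irrational $\rho\in(0,\infty)$, use the order given by $n_1+\rho n_2$. Only finitely many degrees occur in the relations, so $M$ is $I$-monodromic for some open interval $I\ni\rho$. For rational $r$, use the orders given by a number infinitesimally larger or smaller than $r$. They show that $M$ is $I$-monodromic for small open intervals $I$ adjacent to $r$ on either side. The lemma follows from the compactness of $[0,\infty]$.
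\end{proof}

\subsubsection{Proof of Theorem \ref{t:slopes}{\rm(a)}}
If $I'\subset I$ then $S_I\subset S_{I'}$. So by Lemma~\ref{l:point} all slopes are among the $r_i$, and an asymptotically monodromic module has none.

Suppose that there are no slopes. For $0<i<\kappa$, the module $M$ is $\{r_i\}$-monodromic. Looking at relations for finitely many generators, we see that it is $I$-monodromic for a small open interval $I\ni r_i$. Now glue all the intervals by Proposition~\ref{p:glue}(b). \qed

\subsection{The filtration}

\subsubsection{}\label{sss:dr}
Define a pro-object $\fd_r(M)$ by
$$\Maps(\fd_r(M),N)=\RHom_D(M,Q_{\{r\}}(N))[d^-].$$
The functor $Q$ has a finite filtration with graded pieces $Q_{(r_{i-1},r_i)}$, $1\le i\le\kappa$, and $Q_{\{r_i\}}$, $0<i<\kappa$. By Proposition~\ref{p:vanish}, only the pieces $Q_{\{r\}}$ with $r$ a slope contribute to \eqref{e:defect}. Hence $\fd(M)$ has a finite filtration whose graded pieces are the $\fd_r(M)$ for the slopes $r$. Part (b) of the theorem follows from the next statement.

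\begin{prop}\label{p:graded}
For every rational $r\in(0,\infty)$ we have $\fd_r(M)\simeq\fd(\Sp_rM)$.
\end{prop}

\begin{proof}
Put $M'=\Sp_rM$. For $r'\ne r$, the commuting operators $\theta_r$ and $\theta_{r'}$ are both locally finite on $\Sp_{r'}M'$, and so is their linear combination $\theta$. Thus $M'$ has no slope other than $r$, and $\fd(M')\simeq\fd_r(M')$ by Sect.~\ref{sss:dr}. It remains to show that $\fd_r(M)\simeq\fd_r(M')$.

The Rees ring of $V^\bullet D$ is a polynomial ring over $D$. So the Rees module of $M$ has a finite resolution by finitely generated graded projective modules. It gives a filtered projective resolution $L_\bullet$ of $M$ such that $\gr L_\bullet$ resolves $M'$. The complex
$$C=\Hom_D(L_\bullet,Q_{\{r\}}(N))$$
has a complete and exhaustive filtration. Its piece $\gr^cC$ is the complex of maps of degree $c$ from $\gr L_\bullet$ to the graded module \eqref{e:grQ}.

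On any graded $D$-module, the operator $\nu=\theta_r-\deg$ is $D$-linear. It vanishes on \eqref{e:grQ}, so precomposition with $\nu$ acts on $\gr^cC$ as multiplication by $c$. On the other hand, $b(\nu)$ kills $M'$ for some $b$ with roots in $\Xi$, so $b(\nu)$ is null-homotopic on $\gr L_\bullet$. Since $\Xi\cap\BZ=\{0\}$, the complex $\gr^cC$ is acyclic for $c\ne0$. Therefore the maps
$$C\leftarrow V^0C\to\gr^0C$$
are quasi-isomorphisms, functorially in $N$. The same argument, applied to $M'$ and its resolution $\gr L_\bullet$, yields the same complex $\gr^0C$.
\end{proof}

\subsection{The singular support}

Here $k=\BC$, the module $M$ is regular, and $\Lambda=\on{SS}(M)$.

\subsubsection{}\label{sss:mu}
First, \emph{$\theta$ is locally finite on a regular holonomic module $M'$ if and only if $\mu$ vanishes on $\on{SS}(M')$}.

The ``only if'' part is seen by taking symbols. For the converse, pull $M'$ back under the action map $\Gm\times A\to A$. The singular support of the pullback has zero component along $\Gm$. By \cite[Prop.~5.4.5]{KS}, the corresponding perverse sheaf is locally constant along $\Gm$. So it is given by a perverse sheaf on $A$ with an automorphism, and is an iterated extension of external products with rank one local systems on $\Gm$. By the Riemann--Hilbert correspondence, $s\partial_s$ is locally finite on the pullback $M'[s^{\pm1}]$. On $M's^0$ this operator is $\theta$.

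\subsubsection{Proof of Theorem \ref{t:slopes}{\rm(d)}}
Let $\Lambda_{\lim}$ be the fiber over $\tau=0$ of the closure of
$$\{(\tau,\lambda)\in T\times T^*A\ :\ \tau\lambda\in\Lambda\}$$
in $\BA^2\times T^*A$. As $\mu$ is $T$-invariant, the condition in (d) says that $\mu$ vanishes on $\Lambda_{\lim}$. Define $\Lambda_r\subset\Lambda_{\lim}$ in the same way, allowing only $\tau=(s^{a_1},s^{a_2})$.

The singular support of the nearby cycles of a regular holonomic module is the limit of the singular supports of its restrictions to the nearby fibers (\cite[Thm.~5.5]{Gi}; see also \cite{BMM}). Hence $\Lambda_r=\on{SS}(\Sp_rM)$. By Sect.~\ref{sss:mu}, $r$ is a slope if and only if $\mu$ does not vanish on $\Lambda_r$.

By the curve selection lemma, any point of $\Lambda_{\lim}$ is the end $\lambda(0)$ of a holomorphic arc $(\tau(s),\lambda(s))$ lying in the above set for $s\ne0$, with $\tau(0)=0$. Write $\tau(s)=(s^{ja_1},s^{ja_2})\,u(s)$, where $j,a_1,a_2>0$, the $a_i$ are coprime, and $u(0)\in T$. Then $u(0)\lambda(0)\in\Lambda_r$. So $\mu$ vanishes on $\Lambda_{\lim}$ if and only if it vanishes on every $\Lambda_r$. It remains to apply part (a). \qed

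\section{When is a single map $\beta_M$ an isomorphism?}\label{s:single}

The map $\beta_M$ can be an isomorphism although $M$ has slopes. For instance, on $\BA^2$ with weights $(1,-1)$, take the direct image of the module $\CO\cdot x^\alpha$, $\alpha\notin\BZ$, from the punctured diagonal. It has slope $1$, and both of its hyperbolic restrictions vanish. In this section we prove Theorem~\ref{t:slopes}(c) and show that there is no effective criterion in general.

\subsection{The case of two divisors}

\begin{lem}\label{l:div}
Let $d^+=d^-=1$, and let $M$ be a holonomic module. Then $\fd(M)$ is concentrated in degrees $0$ and $1$, and its two cohomology modules have the same length.
\end{lem}

\begin{proof}
As in Sect.~\ref{s:converse}, $x$ and $y$ act bijectively on $Q(N)$. So $\fd(M)$ depends only on the restriction of $M$ to $xy\ne0$. Replace $M$ by the module obtained from this restriction by $!$-extension across $x=0$, followed by $\bullet$-extension across $y=0$. Then $p^{+!}M=0$, so $\fd(M)=i^{-!}p^{-\bullet}M[-1]$. The complex $p^{-\bullet}M$ lies in degrees $-1,0$ and is supported on $A^0$. This gives the first claim.

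For a smooth divisor, the $\bullet$- and $!$-restrictions of $M$ have the same class in the Grothendieck group: both are the difference of the unipotent vanishing and nearby cycles. Hence $-[\fd(M)]=[i^{-!}p^{-!}M]=[i^{+!}p^{+!}M]=0$.
\end{proof}

\subsubsection{}
Suppose that some $\fd(\Sp_rM)$ is nonzero. By the lemma, all graded pieces in Theorem~\ref{t:slopes}(b) lie in degrees $\ge0$, and the first nonzero one has $H^0\ne0$. This $H^0$ injects into $H^0(\fd(M))$. Together with part (b), this proves the first assertion of Theorem~\ref{t:slopes}(c).

\subsection{An example of cancellation}\label{ss:cancel}

\subsubsection{}
Let $A$ have coordinates $x,y_1,y_2,u,v$ of weights $1,-1,-1,0,0$. Put
$$g_1=u(u+v),\qquad g_2=v^2(u+v).$$
Let $M$ be the direct image of $\CO$ from the plane $\Pi=\{x=v,\ y_1=g_1,\ y_2=g_2\}$. It is the quotient of $D$ by the left ideal generated by
\begin{equation}\label{e:ideal}
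x-v,\quad g_j-y_j,\quad\partial_u+\sum_j(\partial_ug_j)\partial_{y_j},\quad\partial_v+\partial_x+\sum_j(\partial_vg_j)\partial_{y_j}.
\end{equation}

The map $\beta$ makes sense for any pair of closed subsets in place of $A^\pm$, and it commutes with closed direct images. As sets, $\Pi\cap A^+$ and $\Pi\cap A^-$ are the transversal lines $u+v=0$ and $v=0$. So $\beta_M$ is the direct image of the map $\beta_\CO$ for $\BA^2$ with weights $(1,-1)$. Hence $\beta_M$ is an isomorphism.

\subsubsection{}
We now show that $\beta_{\Sp_3M}$ is not an isomorphism. By Proposition~\ref{p:graded}, it suffices to find a nonzero element of some $Q_{\{3\}}(N)$ that is killed by the operators \eqref{e:ideal}.

Let $N=u^{-1}v^{-1}k[u^{-1},v^{-1}]$ be the $\delta$-module. Let $\pi:k((v))((u))\to N$ be the map that keeps the monomials with both exponents negative; it is a map of D-modules. Set
$$\xi=\sum_{j,l_1,l_2\ge0}\pi\big(v^jg_1^{-l_1-1}g_2^{-l_2-1}\big)\,x^{-j-1}y_1^{l_1}y_2^{l_2}.$$
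The argument of $\pi$ is homogeneous of degree $j-2l_1-3l_2-5$. So the coefficient vanishes unless $j\le2l_1+3l_2+3$, and $\xi\in E_{\le3}(N)$. For $l_1=0$ and $j=3l_2+3$ the coefficient is $u^{-1}v^{-1}$. These infinitely many terms all have $\ell_3=-4$, so $\xi\notin E_{<3}(N)$.

The series $\xi$ is obtained by expanding $(x-v)^{-1}(g_1-y_1)^{-1}(g_2-y_2)^{-1}$. It is therefore killed by $x-v$ and by the two vector fields in \eqref{e:ideal}. The coefficients of $(g_1-y_1)\xi$ are $\pi(v^jg_2^{-l_2-1})$, and they vanish because there is no pole along $u=0$. The coefficients of $(g_2-y_2)\xi$ are $\pi(v^jg_1^{-l_1-1})$, and by homogeneity they vanish unless $j\le2l_1$. So $(g_2-y_2)\xi\in E_{\le2}(N)\subset E_{<3}(N)$.

The class of $\xi$ is the required element. This completes the proof of Theorem~\ref{t:slopes}. \qed

\subsection{Undecidability}\label{ss:H10}

The last observation uses the same device as the undecidability results for power series solutions in \cite{DL}.

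\begin{prop}
There is no algorithm that, given a representation $A$ and an operator $P\in D$ with integer coefficients, decides whether $\beta_{D/DP}$ is an isomorphism.
\end{prop}

\begin{proof}
Let $h$ be a nonzero integer polynomial in $d$ variables. Let $A$ have coordinates $x,y_0,\dots,y_d$ of weights $1,-1,\dots,-1$, and put $P=h(y_1\partial_{y_1},\dots,y_d\partial_{y_d})$. By \eqref{e:defect}, $\beta_{D/DP}$ is an isomorphism if and only if $P$ is bijective on $Q(N)$ for all $N$.

The operator $P$ is diagonal on monomials. If $h$ has no zero in $\BN^d$, it is bijective on $Q(N)$. If $h(\alpha)=0$ with $\alpha\in\BN^d$, it kills the nonzero element
$$y_1^{\alpha_1}\cdots y_d^{\alpha_d}\sum_{j\ge0}x^{-j-1}y_0^j\in Q(k).$$
By Matiyasevich's theorem \cite{Mat}, the existence of such an $\alpha$ is undecidable.
\end{proof}

\begin{thebibliography}{BMM}

\bibitem[ACG]{ACG} A.~Assi, F.~J.~Castro-Jim\'enez and M.~Granger, \emph{The Gr\"obner fan of an $A_n$-module}, J. Pure Appl. Algebra \textbf{150} (2000), 27--39.

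\bibitem[AHR]{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020), 675--738.

\bibitem[BMM]{BMM} J.~Brian\c con, Ph.~Maisonobe and M.~Merle, \emph{Localisation de syst\`emes diff\'erentiels, stratifications de Whitney et condition de Thom}, Invent. Math. \textbf{117} (1994), 531--550.

\bibitem[Br]{Br} T.~Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups \textbf{8} (2003), 209--216.

\bibitem[BS]{BS} R.~Bieri and R.~Strebel, \emph{Valuations and finitely presented metabelian groups}, Proc. London Math. Soc. \textbf{41} (1980), 439--464.

\bibitem[De]{De} P.~Descombes, \emph{Hyperbolic localization in Donaldson--Thomas theory}, arXiv:2506.22400.

\bibitem[DG]{DG} V.~Drinfeld and D.~Gaitsgory, \emph{On a theorem of Braden}, Transform. Groups \textbf{19} (2014), 313--358; arXiv:1308.3786.

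\bibitem[DL]{DL} J.~Denef and L.~Lipshitz, \emph{Power series solutions of algebraic differential equations}, Math. Ann. \textbf{267} (1984), 213--238.

\bibitem[Dr]{Dr} V.~Drinfeld, \emph{On algebraic spaces with an action of $\Gm$}, arXiv:1308.2604.

\bibitem[Gi]{Gi} V.~Ginsburg, \emph{Characteristic varieties and vanishing cycles}, Invent. Math. \textbf{84} (1986), 327--402.

\bibitem[GM]{GM} M.~Goresky and R.~MacPherson, \emph{Local contribution to the Lefschetz fixed point formula}, Invent. Math. \textbf{111} (1993), 1--33.

\bibitem[Ka]{Ka} M.~Kashiwara, \emph{Vanishing cycle sheaves and holonomic systems of differential equations}, Lecture Notes in Math. \textbf{1016}, Springer, 1983, 134--142.

\bibitem[Ko]{Ko} M.~Kochersperger, \emph{Th\'eor\`eme de comparaison pour les cycles proches par un morphisme sans pente}, arXiv:1612.07473.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

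\bibitem[LM]{LM} Y.~Laurent and Z.~Mebkhout, \emph{Pentes alg\'ebriques et pentes analytiques d'un $\mathcal D$-module}, Ann. Sci. \'Ecole Norm. Sup. \textbf{32} (1999), 39--69.

\bibitem[Ma1]{Ma1} Ph.~Maisonobe, \emph{Cycles \'evanescents alg\'ebriques et topologiques par un morphisme sans pente}, J. Singul. \textbf{7} (2013), 157--189.

\bibitem[Ma2]{Ma2} Ph.~Maisonobe, \emph{Filtration relative, l'id\'eal de Bernstein et ses pentes}, Rend. Sem. Mat. Univ. Padova \textbf{150} (2023), 81--125.

\bibitem[Mat]{Mat} Yu.~Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem[Na]{Na} D.~Nadler, \emph{A microlocal criterion for commuting nearby cycles}, arXiv:2003.11477.

\bibitem[Ri]{Ri} T.~Richarz, \emph{Spaces with $\Gm$-action, hyperbolic localization and nearby cycles}, J. Algebraic Geom. \textbf{28} (2019), 251--289.

\bibitem[Sa]{Sa} C.~Sabbah, \emph{Proximit\'e \'evanescente, I and II}, Compositio Math. \textbf{62} (1987), 283--328, and \textbf{64} (1987), 213--241.

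\bibitem[SST]{SST} M.~Saito, B.~Sturmfels and N.~Takayama, \emph{Gr\"obner deformations of hypergeometric differential equations}, Springer, 2000.

\end{thebibliography}

\end{document}
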